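\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Lax pairs from one exchange relation]
{Lax pairs of discrete Painlev\'e equations from one exchange relation: $A_4^{(1)}$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi, Nakazono and Shi showed that four $q$-Painlev\'e equations of $A_4^{(1)}$-surface type govern deformations of one factorized spectral problem.
In this paper, we deduce their theorem, in both directions, from a single identity between products of two $2\times2$ matrices.
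We also derive their reduced hypercube structure from a single bilinear relation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A discrete Painlev\'e equation can be studied through its rational surface, following Sakai \cite{Sakai}, or as a reduction of the quad-equations classified by Adler, Bobenko and Suris (ABS) and by Boll \cite{ABS,Boll}.
Joshi, Nakazono and Shi \cite{JNS} joined these points of view for the surface of type $A_4^{(1)}$.
They built a lattice $\omega_{A_2+A_1}$ from $\tau$ functions, found six quad-equations on it, and identified it with a periodic reduction of a system on $\bbZ^4$.
By gauging and reducing the linear problem of that system, they obtained Lax pairs for four $q$-Painlev\'e equations.

In this paper, we prove their Lax pair theorem without $\tau$ functions, Weyl groups or lattice equations.
After a diagonal gauge transformation, every factor of every matrix in the theorem belongs to the family
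\begin{equation}\label{eq:L}
 L_\ga(u)=\begin{pmatrix}1&\dfrac{1}{1+\ga u}\\[1em] uz&\dfrac{\ga u}{1+\ga u}\end{pmatrix},
\end{equation}
where $z$ is the spectral variable.
The factors with a zero entry are simply the members with $\ga=0$, so one exchange relation produces all the time evolutions.
At $z=0$ the columns of \eqref{eq:L} sum to $1$.
This removes the remaining gauge freedom and makes the converse implication short.
Independently, we give a short proof of the other main result of \cite{JNS}, the reduced hypercube structure.

\subsection{$A_4^{(1)}$-surface $q$-Painlev\'e equations}
Let $p\in\bbC^\ast$, $q=p^2$ and $b=(b_0,b_1,b_2,r)\in(\bbC^\ast)^4$.
Our $r$ and $f_j$ are the ${b_3}^{1/2}$ and $f_1^{(j)}$ of \cite{JNS}.
The parameters evolve by
\[
 R_0b=(b_1,pb_0,b_2,r^{-1}),\quad R_{13}b=(b_0,b_1,pb_2,r^{-1}),\quad T_0=R_0^2,\quad T_{13}=R_{13}^2 .
\]
Put
\[
 k=b_0^2/b_1^4,\quad P=p^2b_0^3rf_3-b_1b_2,\quad Q=pb_1^3f_1-b_0b_2r,\quad S=pb_0^3b_2r^3f_3-Q .
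\]
A \emph{state over $b$} is a triple $f=(f_1,f_2,f_3)$ such that
\begin{equation}\label{eq:constraint}
 p^2b_0b_1^3r^3f_3(f_1f_2-k)+b_2(r^2+pb_1^2f_1)=0
\end{equation}
and $f_1f_3PQS\neq0$.
The inequality says that the matrix $A$ below is defined.
We use $(f_1,f_3)$ as coordinates on states, and \emph{generic} means outside finitely many algebraic curves in that plane.
Define
\begin{align*}
 E(b;g)&=\frac{b_1(r^2+pb_1^2g)(pb_1^3g-b_0b_2r)}{p^4b_0^4r^4(pb_0^2r^2+b_1^2g)},\\
 J(b;g)&=\frac{b_0^2b_2^2(pb_0^2+b_1^2r^2g)(1+pb_1^2r^2g)}{pb_1^7r(b_1^3rg-b_0b_2)} .
\end{align*}
For $W\in\{T_0,T_{13},R_0,R_{13}\}$, the following equations relate a state $f$ over $b$ to a state $\bar f$ over $Wb$:
\begin{subequations}\label{eq:qP}
\begin{align}
 T_0:&\quad \bar f_3f_3=E(b;f_1),\qquad \bar f_1f_1=E(R_0b;\bar f_3),\label{eq:T0}\\
 T_{13}:&\quad\begin{cases}(\bar f_1f_2-k)(f_1f_2-k)=J(b;f_2),\\ (\bar f_1\bar f_2-k)(\bar f_1f_2-k)=J(R_{13}b;\bar f_1),\end{cases}\label{eq:T13}\\
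 R_0:&\quad \bar f_3=f_1,\qquad \bar f_1f_3=E(b;f_1),\label{eq:R0}\\
 R_{13}:&\quad \bar f_1=f_2,\qquad (\bar f_2f_2-k)(f_1f_2-k)=J(b;f_2).\label{eq:R13}
\end{align}
\end{subequations}

\begin{remark}
These are the systems of \cite[Theorem 1.3]{JNS}.
The second equations of \eqref{eq:T0} and \eqref{eq:T13} are printed there one time step earlier, with right-hand sides $E(R_0^{-1}b;f_3)$ and $J(R_{13}^{-1}b;f_1)$.
The first two systems are $q$-P$_{\rm V}$ and $q$-P$_{\rm V}^\ast$, and the last two specialize to $q$-P$_{\rm III}(D_7^{(1)})$ and $q$-P$_{\rm IV}$.
\end{remark}

\subsection{Main results}
The spectral problem of \cite{JNS} is $\Phi(px)=A(x)\Phi(x)$, where $A=A_4A_3A_2A_1$ and
\begin{align*}
 A_1&=\begin{pmatrix}-\dfrac{b_1}{pb_0}x&\dfrac{b_1^2}{b_0r^2P}\\[1em] \dfrac{f_3}{r}&-\dfrac{pb_0^2b_1f_3}{r^3P}x\end{pmatrix},&
 A_2&=\begin{pmatrix}-\dfrac{b_0}{b_1}x&\dfrac{pb_0^2r^3}{b_1Q}\\[1em] rf_1&-\dfrac{pb_0b_1^2r^4f_1}{Q}x\end{pmatrix},\\
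 A_3&=\begin{pmatrix}-pb_0b_1x&-\dfrac{p^3b_0^4b_1rf_3}{S}\\[1em] \dfrac{b_1Q}{pb_0^2r^5f_3}&\dfrac{pb_0b_1Q}{r^4S}x\end{pmatrix},&
 A_4&=\begin{pmatrix}\dfrac{b_2}{p}x&r^2\\[1em] -\dfrac{rPS}{p^3b_0^3b_1^3f_1f_3}&0\end{pmatrix}.
\end{align*}
With the abbreviations
\[
 C(b;g,g')=\begin{pmatrix}\dfrac{b_2}{p}x&\dfrac1{r^2}\\[1em] \dfrac{pb_0g(pb_0^3g'-b_1b_2r)}{b_1^2r^2}&0\end{pmatrix},\qquad
 h=\frac{b_1^3f_1(b_1^3rf_2-b_0b_2)}{b_0^3P},
\]
the deformation matrices of \cite{JNS} are
\begin{align*}
 B_{R_0}&=A_1,& B_{R_{13}}&=C(b;f_3,\bar f_3),\\
 B_{T_0}&=A_2A_1,& B_{T_{13}}&=C(R_{13}b;h,\bar f_3)\,C(b;f_3,h).
\end{align*}
Our main purpose is to prove the following result, which is \cite[Theorem 1.3]{JNS}.

\begin{theorem}\label{thm:Lax}
Let $b$ and $p$ be arbitrary and let $W\in\{T_0,T_{13},R_0,R_{13}\}$.
Let $f$ be a generic state over $b$ and $\bar f$ any state over $Wb$, with spectral matrices $A$ and $\bar A$.
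Then the compatibility condition
\begin{equation}\label{eq:compat}
 \bar A(x)B_W(x)=B_W(px)A(x)
\end{equation}
holds if and only if the system labelled $W$ in \eqref{eq:qP} holds.
\end{theorem}

The proof is algebraic, so it applies equally when the parameters and $f_1,f_3$ are indeterminates.

For the second result, we regard the parameters as indeterminates.
Let $e_1,\dots,e_4$ be the standard basis of $\bbZ^4$.
For $l\in\bbZ^4$, put $|l|=l_1+\dots+l_4$ and
\[
 (\ka_1,\ka_2,\ka_3)=(b_2/b_0,\,b_2/b_1,\,b_2),\qquad \ka_i(l)=p^{l_4-l_i}\ka_i,\qquad r_l=r^{(-1)^{|l|}} .
\]
Write $y=y(l)$, $y_i=y(l+e_i)$, and so on.
The hypercube system consists of the $H3$- and $D4$-type equations
\begin{subequations}\label{eq:cube}
\begin{align}
 &y_i\big(\ka_i(l)y-\ka_j(l)y_{ij}\big)=y_j\big(\ka_j(l)y-\ka_i(l)y_{ij}\big),&&1\le i<j\le3,\label{eq:H3}\\
 &y_{i4}/y+y_4/y_i=-\ka_i(l),&&1\le i\le3.\label{eq:D4}
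\end{align}
\end{subequations}
The \emph{reduced hypercube system} is the system for $U$ obtained by imposing
\begin{equation}\label{eq:reduction}
 y(l)=r_l^{\,l_1+l_2+l_3-2l_4}/U(l),\qquad U(l+e_1+e_2+e_3+e_4)=U(l).
\end{equation}
The lattice $\omega_{A_2+A_1}$ carries functions $\omega_l$, whose definition is recalled in \S\ref{sec:omega}.
With $\ii=\sqrt{-1}$, set
\begin{equation}\label{eq:H}
 H_l=(-\ii)^{|l|}\,p^{\,l_1^2+l_2^2+l_3^2-l_1l_2-l_2l_3-l_3l_1}\prod_{j=1}^3\ka_j^{\,l_1+l_2+l_3-3l_j}.
\end{equation}
Up to a factor independent of $l$, this is the gauge factor of \cite{JNS}.
The next statement is \cite[Theorem 1.2]{JNS} written out in full.

\begin{theorem}\label{thm:cube}
The function $U(l)=\omega_l/H_l$ is the general solution of the reduced hypercube system.
More precisely, it is a solution, its values at $0$, $e_1$, $e_1+e_2$, $e_1+e_2+e_3$ are algebraically independent over the parameters, and every nowhere vanishing solution is determined by its values at these four points.
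\end{theorem}

\subsection{Background}
A Lax pair for the $A_4^{(1)}$-surface equation was given earlier by Murata \cite{Murata}.
The closest later work to \cite{JNS} is that of Nakazono \cite{N1,N2} on higher-order generalizations.
The construction in \cite{N1} does not start from $\tau$ functions, but it still passes through the two types of quad-equation, their Lax representation and a periodic reduction.
Our proof of Theorem \ref{thm:Lax} uses none of these steps.

The general mechanism we use is known.
Generating discrete isomonodromic deformations by exchanging and rotating factors is the method of Kajiwara, Noumi and Yamada \cite{KNY1,KNY2} and of Ormerod and Rains \cite{OR}.
The latter also use kernel vectors at zeros of the determinant as coordinates.
For $\ga\de\ne0$, the map in Lemma \ref{lem:exchange} is a rescaling of the Yang--Baxter map $H_{\rm II}^+$ of \cite{PSTV}; see \cite{SV,KKN} for Lax matrices of such maps.
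The recursion \eqref{eq:Lyness} is a non-autonomous Lyness mapping, on which see \cite{GRW}.
What we add is the normal form of \S\ref{sec:normal}, which brings all the matrices of Theorem \ref{thm:Lax} under this one relation.

For Theorem \ref{thm:cube}, we verify one quad-equation instead of six.
Two more follow by symmetry, and the other three by the usual B\"acklund argument on a cube (cf.\ \cite{ABS}).

\subsection{Plan of the paper}
In \S\ref{sec:evolution}, we prove the exchange relation and use it to construct the time evolutions.
In \S\ref{sec:omega}, we recall the lattice $\omega_{A_2+A_1}$, which is needed only for Theorem \ref{thm:cube}.
The two theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:remarks} contains closing comments.

\section{Construction of the time evolutions}\label{sec:evolution}
In this section, we write $A$ in terms of the matrices \eqref{eq:L} and obtain \eqref{eq:R0} and \eqref{eq:R13} by reordering factors.

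\subsection{Exchange relation}
\begin{lemma}\label{lem:exchange}
For any $\ga,\de\in\bbC$, we have $L_\ga(u)L_\de(v)=L_\de(u')L_\ga(v')$, where
\[
 u'=u\,\frac{1+\ga(u+v)}{\Delta},\qquad v'=v\,\frac{1+\de(u+v)}{\Delta},\qquad \Delta=1+\ga u+\de v .
\]
\end{lemma}
\begin{proof}
With $X=v/(1+\ga u)$ and $Y=u/(1+\de v)$, multiplication gives
\begin{equation}\label{eq:product}
 L_\ga(u)L_\de(v)=\begin{pmatrix}1+Xz&1-\ga\de XY\\ (u+v-X)z&\ga\de XY+Yz\end{pmatrix}.
\end{equation}
Now $u'+v'=u+v$, and
\[
 \Delta(1+\de u')=(1+\ga u)\big(1+\de(u+v)\big),\qquad \Delta(1+\ga v')=(1+\de v)\big(1+\ga(u+v)\big).
\]
Hence $v'/(1+\de u')=X$ and $u'/(1+\ga v')=Y$, so the two products agree.
\end{proof}

For $\ga=0$, the relation reads
\begin{equation}\label{eq:exchange0}
 L_0(u)L_\de(v)=L_\de(u')L_0\big(v(1+\de u')\big),\qquad u'=u/(1+\de v).
\end{equation}

Consider a product $\Pi=L_{\ga_4}(u_4)\cdots L_{\ga_1}(u_1)$.
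By \eqref{eq:product}, its coefficient of $z^2$ is lower triangular, with diagonal entries
\begin{equation}\label{eq:exponents}
 \theta=\frac{u_1u_3}{(1+\ga_2u_2)(1+\ga_4u_4)},\qquad \eta=\frac{u_2u_4}{(1+\ga_1u_1)(1+\ga_3u_3)} .
\end{equation}
We call $(\theta,\eta)$ the \emph{exponents} of $\Pi$.
An exchange of adjacent factors preserves $\Pi$, and hence its exponents.

Write $F^\sharp(z)=F(z/q)$, so that $L_\ga(u)^\sharp=L_{q\ga}(u/q)$.
The \emph{rotation} of $\Pi$ is $N^\sharp\Pi N^{-1}$, where $N$ is the rightmost factor.
It is again a product of four factors, and by \eqref{eq:exponents} its exponents are $(\eta,\theta/q)$.

\subsection{Normal form}\label{sec:normal}
Given $b$, put
\[
 \al=b_0^2,\qquad \be=b_1^2,\qquad \theta=-\frac{p}{b_0b_1b_2r},\qquad \eta=-\frac{r}{b_0b_1b_2}.
\]
These quantities evolve by
\begin{equation}\label{eq:para}
 R_0:(\al,\be,\theta,\eta)\mapsto(\be,q\al,\eta,\theta/q),\qquad
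 R_{13}:(\al,\be,\theta,\eta)\mapsto(\al,\be,\eta,\theta/q).
\end{equation}
To a state $f$ we attach the rescaled variables and the matrix
\begin{gather}
 u_1=q\al\eta f_3,\qquad u_2=\be\theta f_1,\qquad t=\be\eta f_2,\label{eq:u}\\
 M=L_0(u_4)L_1(u_3)L_\be(u_2)L_\al(u_1).\label{eq:M}
\end{gather}
Here $u_3$ and $u_4$ are fixed by requiring $M$ to have exponents $(\theta,\eta)$:
\begin{equation}\label{eq:u34}
 u_3=\frac{\theta(1+\be u_2)}{u_1},\qquad u_4=\frac{\eta(1+\al u_1)(1+u_3)}{u_2}.
\end{equation}
The denominators occurring in $A$ then become those of the factors of $M$:
\begin{equation}\label{eq:PQS}
 1+\al u_1=-\frac{P}{b_1b_2},\qquad 1+\be u_2=-\frac{Q}{b_0b_2r},\qquad 1+u_3=\frac{S}{pb_0^3b_2r^3f_3}.
\end{equation}
Thus \emph{states over $b$ correspond exactly to expressions \eqref{eq:M} with exponents $(\theta,\eta)$}.
The constraint \eqref{eq:constraint} and the definition of $h$ take the form
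\begin{equation}\label{eq:constraint2}
 u_1(u_2t-\al\theta\eta)=\theta(u_2+\eta),\qquad
 \hat u:=\al\theta h=\frac{u_2(1+\be t)}{1+\al u_1}.
\end{equation}

\begin{lemma}\label{lem:gauge}
Condition \eqref{eq:compat} is equivalent to $\bar MN_W=N_W^\sharp M$, where
\begin{align*}
 N_{R_0}&=L_\al(u_1),& N_{R_{13}}&=L_0\big(u_1(1+\al\bar u_1)\big),\\
 N_{T_0}&=L_\be(u_2)L_\al(u_1),& N_{T_{13}}&=L_0\big(\hat u(1+\al\bar u_1)\big)L_0\big(u_1(1+\al\hat u)\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $z=x^{-2}$ and $g_\pm=b_2r^{\pm2}/p$.
Writing $[g]=\diag(1,gx)$, we have
\[
 x\,[g]\,L_\ga(u)\,[g']^{-1}=\begin{pmatrix}x&\dfrac{1}{g'(1+\ga u)}\\[1em] gu&\dfrac{g\,\ga u}{g'(1+\ga u)}\,x\end{pmatrix}.
\]
Substituting \eqref{eq:u}, \eqref{eq:u34} and \eqref{eq:PQS}, we read off
\begin{align*}
 A_1&=-\frac{b_1}{pb_0}\,x\,[g_-]L_\al(u_1)[g_+]^{-1},&
 A_2&=-\frac{b_0}{b_1}\,x\,[g_+]L_\be(u_2)[g_-]^{-1},\\
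 A_3&=-pb_0b_1\,x\,[g_-]L_1(u_3)[g_+]^{-1},&
 A_4&=\frac{b_2}{p}\,x\,[pg_+]L_0(u_4)[g_-]^{-1},
\end{align*}
and
\[
 C(b;f_3,g')=\frac{b_2}{p}\,x\,[pg_-]\,L_0\big(u_1(1+\al\cdot\al\theta g')\big)\,[g_+]^{-1}.
\]
In the last formula, $\al\theta g'$ is the value of $u_1$ over $R_{13}b$ that corresponds to the value $g'$ of $f_3$.

The values of $g_+$ at $R_0b$ and $R_{13}b$ are $g_-$ and $pg_-$.
The inner diagonal matrices therefore cancel in all the products, and
\[
 A=c\,x^4\,[pg_+]M[g_+]^{-1},\qquad B_W=c_W\,x^d\,[\bar g_+]N_W[g_+]^{-1}.
\]
Here $c=-b_0b_1b_2/p$, the constant $c_W$ is non-zero, and $d\in\{1,2\}$ is the number of factors of $B_W$.
Since $\bar c=p^dc$, and $x\mapsto px$ sends $z$ to $z/q$, the scalars and the outer diagonal matrices cancel from \eqref{eq:compat}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f$ be a generic state and $f^\ast$ any state over the same $b$.
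If $M^\ast=DMD^{-1}$ with $D=\diag(1,\varepsilon)$ and $\varepsilon\ne0$ independent of $z$, then $\varepsilon=1$ and $f^\ast=f$.
\end{lemma}
\begin{proof}
At $z=0$, the factor $L_0(u_4)$ equals $\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ and all factors have column sums $1$.
So $M(0)=M^\ast(0)=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$, which forces $\varepsilon=1$.

The upper left entries of $M$ and of $K=ML_\al(u_1)^{-1}$ are
\[
 1+(u_1+u_2+u_3)z+\theta z^2\qquad\text{and}\qquad 1+(u_2+u_3)z .
\]
Since $u_3$ has a pole along $u_1=0$, both $M(\al)$ and $K(\be)$ are non-zero for generic $f$.
At $z=\ga$, the matrix $L_\ga(u)$ annihilates $(1,-1-\ga u)^{\rm T}$.
Hence $M(\al)$ annihilates both $(1,-1-\al u_1)^{\rm T}$ and $(1,-1-\al u_1^\ast)^{\rm T}$, and so $u_1^\ast=u_1$.
Then $K^\ast=K$, and the same argument at $z=\be$ gives $u_2^\ast=u_2$.
\end{proof}

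\subsection{Discrete Painlev\'e equations}
\begin{lemma}\label{lem:steps}
For $R\in\{R_0,R_{13}\}$, there is a birational map $f\mapsto\tilde f$ from states over $b$ to states over $Rb$ with the following properties.
The state $\bar f=\tilde f$ solves the system labelled $R$ in \eqref{eq:qP}, and $\tilde MN=N^\sharp M$, where
\[
 N=L_\al(u_1)\quad(R=R_0),\qquad N=L_0\big(u_1(1+\al\tilde u_1)\big)\quad(R=R_{13}).
\]
Moreover, $\tilde u_1=u_2$ for $R_0$, and $\tilde u_1=\hat u$ for $R_{13}$.
\end{lemma}
\begin{proof}
In each case we apply one rotation and some exchanges to $M$.
The result has exponents $(\eta,\theta/q)$.
By \eqref{eq:para}, it is the matrix $\tilde M$ of a state over $Rb$ once its factors stand in the order \eqref{eq:M} for $Rb$.
No denominator below vanishes identically in $(u_1,u_2)$, whatever the parameters.

\emph{Case $R_0$.}
Rotate $M$, and then move the new left factor two places to the right:
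\begin{align*}
 L_{q\al}(u_1/q)L_0(u_4)L_1(u_3)L_\be(u_2)
 &=L_0(\tilde u_4)L_{q\al}(\xi)L_1(u_3)L_\be(u_2)\\
 &=L_0(\tilde u_4)L_1(\tilde u_3)L_{q\al}(\tilde u_2)L_\be(u_2)=\tilde M .
\end{align*}
Lemma \ref{lem:exchange} and \eqref{eq:u34} give $\xi=u_4/(1+\al u_1)=\eta(1+u_3)/u_2$, and then
\[
 \tilde u_1=u_2,\qquad
 \tilde u_2=u_3\,\frac{1+u_3+\xi}{1+u_3+q\al\xi}=\frac{\theta(1+\be u_2)}{u_1}\cdot\frac{u_2+\eta}{u_2+q\al\eta}.
\]
This map is birational.
As $\tilde u_1=\be\theta\tilde f_3$ and $\tilde u_2=q\al\eta\tilde f_1$, it says that $\tilde f_3=f_1$ and
\[
 \tilde f_1f_3=\frac{\theta(1+\be u_2)}{(q\al\eta)^2}\cdot\frac{u_2+\eta}{u_2+q\al\eta}
 =\frac{b_1Q}{p^3b_0^4r^4}\cdot\frac{r^2+pb_1^2f_1}{p(pb_0^2r^2+b_1^2f_1)}=E(b;f_1).
\]

\emph{Case $R_{13}$.}
Move $L_0$ to the right end of $M$ by three applications of \eqref{eq:exchange0}:
\[
 M=L_1(\tilde u_3)L_\be(\tilde u_2)L_\al(\tilde u_1)\,L_0\big(u_1(1+\al\tilde u_1)\big).
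\]
Let $\tilde M$ be the rotation of this product.
By \eqref{eq:exchange0} and \eqref{eq:u34},
\begin{equation}\label{eq:Lyness}
\begin{gathered}
 \tilde u_3=\frac{u_4}{1+u_3}=\frac{\eta(1+\al u_1)}{u_2},\qquad
 \tilde u_2=\frac{u_3(1+\tilde u_3)}{1+\be u_2}=\frac{\theta(1+\tilde u_3)}{u_1},\\
 \tilde u_1=\frac{u_2(1+\be\tilde u_2)}{1+\al u_1}=\frac{\eta(1+\be\tilde u_2)}{\tilde u_3}.
\end{gathered}
\end{equation}
Each step of $(u_2,u_1)\mapsto(u_1,\tilde u_3)\mapsto(\tilde u_3,\tilde u_2)\mapsto(\tilde u_2,\tilde u_1)$ is birational.

The first two formulas of \eqref{eq:Lyness} give $u_1(u_2\tilde u_2-\al\theta\eta)=\theta(u_2+\eta)$.
Comparison with \eqref{eq:constraint2} shows that $\tilde u_2=t$, that is, $\tilde f_1=f_2$.
The third formula then gives $\tilde u_1=\hat u$.
The constraints for $f$ and $\tilde f$ can now be written as
\[
 u_2t-\al\theta\eta=\frac{u_2(t+\al\theta)}{1+\al u_1}=\frac{\tilde u_1(t+\al\theta)}{1+\be t},\qquad
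 t\tilde t-\frac{\al\theta\eta}{q}=\frac{\eta(t+\theta/q)}{\tilde u_1}.
\]
Their left-hand sides are $\be^2\theta\eta(f_1f_2-k)$ and $\be^2\theta\eta(\tilde f_2f_2-k)/q$.
Multiplying the two equations eliminates $\tilde u_1$:
\[
 (\tilde f_2f_2-k)(f_1f_2-k)=\frac{(\al+t/\theta)(1+qt/\theta)}{\be^4\eta(1+\be t)} .
\]
This equals $J(b;f_2)$, because $t/\theta=b_1^2r^2f_2/p$ and $\be t=-b_1^3rf_2/(b_0b_2)$.
\end{proof}

\section{Construction of the lattice $\omega_{A_2+A_1}$}\label{sec:omega}
In this section, we recall the definition of the functions $\omega_l$ and compute the few that we need.

\subsection{$\tau$ functions}
The lattice is defined in terms of the following representation, due to Tsuda \cite{Tsuda}.
Let $\langle s_0,\dots,s_4,\sigma\rangle$ be the extended affine Weyl group of type $A_4^{(1)}$, with indices in $\bbZ/5\bbZ$, $\sigma^5=1$ and $\sigma s_j=s_{j+1}\sigma$.
It acts on the field of rational functions of the independent variables $a_0,\dots,a_4,\tau_0,\dots,\tau_4,\tau_1^\ast,\tau_4^\ast$.
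The action satisfies
\begin{gather}
 s_i(a_j)=a_ja_i^{-a_{ij}},\quad \sigma(a_j)=a_{j+1},\quad \sigma(\tau_j)=\tau_{j+1},\quad s_i(\tau_j)=\tau_j\ \ (i\ne j),\notag\\
 a_2a_3^2\,\tau_1^\ast\tau_2^\ast=a_0a_1(a_3\tau_0\tau_3+a_0\tau_4\tau_4^\ast),\label{eq:bilinear}
\end{gather}
where $(a_{ij})$ is the Cartan matrix and $\tau_j^\ast=s_j(\tau_j)$.
In \cite{JNS}, $\tau_j$ and $\tau_j^\ast$ are written $\tau_1^{(j)}$ and $\tau_2^{(j-1)}$.

Put $w_1=s_1s_2s_1$, $w_2=s_3s_4s_3$, $\rho=\sigma^3s_2s_1$ and
\[
 \rho_1=\rho w_2,\qquad \rho_2=w_2\rho,\qquad \rho_3=w_1\rho_2w_1,\qquad \rho_4=\sigma s_0s_2s_4 .
\]
These are the $\rho_i$ of \cite{JNS}.
The first three are written there as $\varpi w_1w_2$, $\varpi s_0w_1$, $\varpi w_2s_0$ with $\varpi=\sigma^3s_1$, and the two forms agree because $\varpi w_1=\rho$, $\varpi s_0=w_2\varpi$ and $\varpi w_2=w_1\varpi$.

The parameters of \S1 are adjoined to the field by
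\[
 (a_0,\dots,a_4)=\Big(\frac{p^2\ka_3^2}{\ka_1^2},\,-\frac{r\ka_1\ka_2}{p\ka_3},\,-\frac{p\ka_2}{r\ka_1\ka_3},\,-\frac{\ka_1\ka_3}{r\ka_2},\,-\frac{r\ka_1}{\ka_2\ka_3}\Big).
\]
The actions of $w_1$, $w_2$, $\rho$, $\rho_4$ extend by fixing $p$ and sending $(\ka_1,\ka_2,\ka_3,r)$ to
\[
 (\ka_1,\ka_3,\ka_2,r),\quad (\ka_2,\ka_1,\ka_3,r),\quad (\ka_2,\ka_1/p,\ka_3,r^{-1}),\quad (p\ka_1,p\ka_2,p\ka_3,r^{-1}),
\]
respectively.
Hence $\rho^l:=\rho_1^{l_1}\cdots\rho_4^{l_4}$ sends $\ka_i$ to $\ka_i(l)$ and $r$ to $r_l$.

The Weyl group acts faithfully on its root lattice, that is, on the monomials in the $a_j$.
Relations in the group can therefore be read off from the parameters.
In particular, the $\rho_i$ commute, $\rho_1\rho_2\rho_3\rho_4=1$, and conjugation by $w_2$ and $w_1$ permutes the $\rho_i$ by the transpositions $(1\,2)$ and $(2\,3)$.

\subsection{$\omega$-functions}
The functions on the lattice $\omega_{A_2+A_1}$ are
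\[
 \omega_l=\rho^l(\omega_0),\qquad \omega_0=\tau_0/\tau_1^\ast .
\]
Both $w_1$ and $w_2$ fix $\omega_0$.
Indeed, $w_1s_1=s_1s_2$ and $w_2s_1=s_1w_2$, while $s_2$ and $w_2$ fix $\tau_1$.
So $w_2$ and $w_1$ act on $\omega_l$ by $l_1\leftrightarrow l_2$ and $l_2\leftrightarrow l_3$.
Using $\rho_1(\omega_0)=\rho(\omega_0)$, $\rho_1\rho_2=\rho\rho$ and $\rho_4^{-1}=s_4s_2s_0\sigma^{-1}$, we obtain
\begin{equation}\label{eq:omegas}
 \omega_{e_1}=\frac{\tau_3}{\tau_4},\qquad \omega_{e_1+e_2}=\frac{\tau_1}{\tau_2},\qquad
 \omega_{-e_4}=\frac{\tau_4^\ast}{\tau_0},\qquad \omega_{e_1-e_4}=\frac{\tau_2^\ast}{\tau_3}.
\end{equation}

\section{Proofs of Theorems \ref{thm:Lax} and \ref{thm:cube}}\label{sec:proofs}
In this section, we deduce Theorem \ref{thm:Lax} from \S\ref{sec:evolution} and Theorem \ref{thm:cube} from \S\ref{sec:omega}.

\subsection{Proof of Theorem \ref{thm:Lax}}
Write $W=R^d$ with $R\in\{R_0,R_{13}\}$ and $d\in\{1,2\}$.
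Let $f^\circ$ be the result of applying the map of Lemma \ref{lem:steps} to $f$ $d$ times.
Since the map is birational, $f^\circ$ and any intermediate state are generic.
We show that each of the two conditions in the theorem is equivalent to $\bar f=f^\circ$.

Systems \eqref{eq:T0} and \eqref{eq:T13} are two consecutive copies of \eqref{eq:R0} and \eqref{eq:R13}.
Hence $f^\circ$ solves the system labelled $W$.
It is the only solution, because the two equations determine two components of $\bar f$ in turn, and \eqref{eq:constraint} determines the third.
Each of these steps is linear, and its coefficient is non-zero because $f_1f_3(f_1f_2-k)\neq0$ at a generic state.

Next, Lemma \ref{lem:steps} gives $M^\circ N^\circ=(N^\circ)^\sharp M$, where $N^\circ$ is the product of the $d$ matrices $N$.
By the last sentence of that lemma, $N^\circ$ is the matrix $N_W$ of Lemma \ref{lem:gauge} evaluated at $\bar f=f^\circ$.
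For an arbitrary state $\bar f$, the identity $L_0(\varepsilon u)=\diag(1,\varepsilon)L_0(u)$ then gives
\[
 N_W=DN^\circ,\qquad D=\diag(1,\varepsilon),\qquad
 \varepsilon=\begin{cases}1&(R=R_0),\\ (1+\al\bar u_1)/(1+\al u_1^\circ)&(R=R_{13}).\end{cases}
\]
The matrix $N^\circ$ is invertible over $\bbC(z)$, since $\det L_\ga(u)=u(\ga-z)/(1+\ga u)$.
By Lemma \ref{lem:gauge}, condition \eqref{eq:compat} is therefore equivalent to $\bar M=DM^\circ D^{-1}$.
This holds if $\bar f=f^\circ$, for then $\varepsilon=1$.
Conversely, it implies $\bar f=f^\circ$ by Lemma \ref{lem:rigid}.
\qed

\subsection{Proof of Theorem \ref{thm:cube}}
Both $\omega_l$ and $H_l$ have period $(1,1,1,1)$, and hence so does $U$.
Define $y$ by \eqref{eq:reduction}.

\emph{Step 1: one face.}
In terms of $U$, Equation \eqref{eq:D4} reads
\begin{equation}\label{eq:D4U}
 \frac{U(l)}{U(l+e_i+e_4)}+r_l^4\,\frac{U(l+e_i)}{U(l+e_4)}=-r_l\,\ka_i(l).
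\end{equation}
Put $\nu=p\ka_2\ka_3/\ka_1^2$.
Dividing \eqref{eq:bilinear} by $a_2a_3^2\tau_0\tau_3$ and using \eqref{eq:omegas}, we get
\[
 \frac{\omega_{e_1-e_4}}{\omega_0}=-\frac{\nu r^3\ka_1}{p}+\nu^2r^4\,\frac{\omega_{-e_4}}{\omega_{e_1}} .
\]
Since $(H_0,H_{e_1},H_{-e_4},H_{e_1-e_4})=(1,-\ii\nu,\ii,\nu)$, this is \eqref{eq:D4U} for $i=1$ and $l=-e_4$.

\emph{Step 2: all $D4$ faces.}
Formula \eqref{eq:H} is symmetric in the indices $1,2,3$.
Applying $w_2$ and then $w_1$ therefore gives \eqref{eq:D4U} at $l=-e_4$ for $i=2,3$.
It also follows from \eqref{eq:H} that $H_{l+m}=H_m\,\rho^m(H_l)$, so that $\rho^m(U(l))=H_mU(l+m)$.
The factor $H_m$ cancels from the ratios in \eqref{eq:D4U}, and so \eqref{eq:D4U} holds for every $l$.

\emph{Step 3: the $H3$ faces.}
Let $i,j\le3$ be distinct, and note that $\ka_j(l+e_i)=\ka_j(l)$.
We use \eqref{eq:D4} first for $j$ at $l+e_i$ and then for $i$ at $l$:
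\[
 y_{ij}\,y_{ij4}=-\ka_j(l)y_iy_{ij}-y_iy_{i4}=y_i\big(\ka_i(l)y-\ka_j(l)y_{ij}\big)+y\,y_4 .
\]
As $y_{ij}y_{ij4}-yy_4$ is symmetric in $i$ and $j$, Equation \eqref{eq:H3} follows.

\emph{Step 4: initial values.}
By \eqref{eq:omegas} and periodicity, the four initial values of $\omega$ are $\tau_0/\tau_1^\ast$, $\tau_3/\tau_4$, $\tau_1/\tau_2$ and $\tau_4^\ast/\tau_0$.
These are algebraically independent.

For a nowhere vanishing solution, the equation on a face in directions $i,j$ determines each of $y_i$, $y_j$ from the other three values.
This is clear for \eqref{eq:D4}.
In \eqref{eq:H3}, if one bracket vanished then both would, giving $\ka_i(l)^2=\ka_j(l)^2$, which is false.

Suppose that $U$ is known along one increasing path from $l$ to $l+(1,1,1,1)$.
By interchanging consecutive steps, we determine it on the whole unit $4$-cube at $l$.
With periodicity, this gives $U$ along such a path starting at $l+e_i$, for each $i$.
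By induction from $l=0$, the four initial values determine $U$ on $\bbZ_{\ge0}^4$, and periodicity then determines it on $\bbZ^4$.
\qed

\section{Concluding remarks}\label{sec:remarks}
We have obtained all four Lax pairs from Lemma \ref{lem:exchange}, with no restriction on the non-zero parameters.
In particular, the proof covers the specializations $r=1$, $b_1=p^{1/2}b_0$ for $q$-P$_{\rm III}(D_7^{(1)})$ and $r=1$ for $q$-P$_{\rm IV}$.
It also shows why the equations share a spectral problem: they differ only in which factors of \eqref{eq:M} are rotated.
One rotation sends the exponents $(\theta,\eta)$ to $(\eta,\theta/q)$.
This accounts for the inversion of $b_3=p\eta/\theta$ under $R_0$ and $R_{13}$, and for its invariance under their squares.

\end{document}
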